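\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Corx}[Thx]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Question}[Lemma]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\ce}{\mathcal E}
\newcommand{\cs}{\mathcal S}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title{Universal models for arbitrary classes of automorphisms:\\ a criterion and an independence phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal model of a class of ergodic automorphisms is a homeomorphism of a compact metric space whose ergodic measures represent all members of the class and nothing else. We characterize the classes that have one, without assuming closure under factors or joinings. The class must be analytic, and its aperiodic members must be inverse limits of processes living on countably many subshifts, each a factor of a system that carries only members of the class. For aperiodic automorphisms, the same condition describes the families of ergodic measures of Cantor minimal systems.

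In particular, every analytic class containing all ergodic extensions of one automorphism has a universal model. The discrete spectrum automorphisms with eigenvalues in a group $\Lambda$ have one exactly when $\Lambda$ is $\sigma$-compact, which answers a question of Aaronson, Danilenko, Ku\l aga-Przymus and Lema\'nczyk. Finally, we define an analytic class of ergodic rotations that has a universal model if and only if there is a non-constructible real. For this class, the existence of a universal model is independent of ZFC.
\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is a problem that Aaronson, Danilenko, Ku\l aga-Przymus and Lema\'nczyk \cite{ADKL} extracted from Sarnak's conjecture on M\"obius orthogonality. For a topological system $(X,T)$,\footnote{This means a homeomorphism of a nonempty compact metric space. We write $M(X)$ and $M^e(X)$ for its invariant and its ergodic probability measures.} let $\ce(X)$ be the class of automorphisms isomorphic to $(X,\nu,T)$ for some $\nu\in M^e(X)$. They prove that if $X$ is orthogonal to a bounded sequence in a strong sense, then every system $Z$ with $\ce(Z)\subset\ce(X)$ is orthogonal to that sequence. One therefore wants to know which classes $\ce$ of ergodic automorphisms have a \emph{universal model}, that is, a topological system $X$ with\footnote{The definition in \cite{ADKL} also involves non-ergodic measures. The two formulations are equivalent by Lemma~\ref{l:ec}.}
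\[
\ce(X)=\ce .
\]

For a single automorphism, a model is provided by the Jewett--Krieger theorem \cite{Je,Kr}. Models are also known for the class of all aperiodic ergodic automorphisms \cite{We89}, for countable classes of them \cite{KO}, and for classes defined by entropy intervals \cite{DS}. The zero entropy class has none \cite{Se}. In \cite{ADKL}, the problem is posed for characteristic classes, which are those closed under factors and joinings. Models are constructed there for discrete spectrum, for discrete spectrum inside a $\sigma$-compact group, and for the class generated by an automorphism with minimal self-joinings.

We give a necessary and sufficient condition that applies to every class. Put $\K=\{0,1\}^{\N}$ and $\Omega=\K^{\Z}$. All shifts are denoted by $S$, and all subshifts have finite alphabets. Let $\ce$ be a class of ergodic automorphisms, closed under isomorphism.
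\begin{enumerate}
\item[---] $\ce$ is \emph{analytic} if $\{\nu\in M^e(\Omega)\colon(\Omega,\nu,S)\in\ce\}$ is an analytic set.
\item[---] A subshift is \emph{$\ce$-admissible} if it is a topological factor of a system $C$ with $\ce(C)\subset\ce$.
\item[---] An automorphism $R$ is \emph{exhausted} by a family $\cs$ of subshifts if there are finite-valued measurable functions $\xi_1,\xi_2,\ldots$ with the following properties. Each $\xi_k$ is a function of $\xi_{k+1}$. The functions $\xi_k\circ R^n$, $k\ge1$, $n\in\Z$, generate the whole sigma-algebra. For each $k$, some member of $\cs$ contains $(\xi_k\circ R^n)_{n\in\Z}$ almost surely.
\end{enumerate}

\begin{Thx}\label{t:A}
For a nonempty class $\ce$ of ergodic automorphisms, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\ce$ has a universal model.
\item[{\rm(ii)}] $\ce$ is analytic, and some countable family of $\ce$-admissible subshifts exhausts every aperiodic member of $\ce$.
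\end{enumerate}
In this case the model can be taken zero-dimensional. If all members of $\ce$ are aperiodic, it can be taken to be a minimal homeomorphism of the Cantor set.
\end{Thx}

The content of the theorem is (ii)$\Rightarrow$(i). An admissible subshift may carry many automorphisms outside $\ce$, and the inverse limits that occur need not form a $\sigma$-compact family. Nevertheless, all unwanted automorphisms can be removed without losing compactness. Here are two consequences.

\begin{Corx}\label{c:B}
An analytic class containing all ergodic extensions of some ergodic automorphism has a universal model.
\end{Corx}

For example, in contrast with \cite{Se}, the ergodic automorphisms whose entropy is zero or infinite have a universal model. So do the ergodic automorphisms that are not Kolmogorov. Moreover, \emph{every} analytic class of aperiodic weakly mixing automorphisms is exactly the class represented by the weakly mixing measures of some Cantor minimal system. To see this, add to the class all ergodic extensions of the dyadic odometer.

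\begin{Corx}\label{c:C}
Let $\mathcal D$ be a countable set of factor maps between ergodic automorphisms. Let $\ce$ be a nonempty analytic class, each member of which is the inverse limit of a sequence of maps from $\mathcal D$. Then $\ce$ has a universal model.
\end{Corx}

This covers countable classes, analytic classes of odometers, and analytic classes of Bernoulli shifts. It also covers every analytic class of factors of $T^{\times\infty}$ when $T$ is weakly mixing with minimal self-joinings. The class of all such factors was treated in \cite[Section~7]{ADKL}.

We turn to discrete spectrum. Let $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. For a countable subgroup $\Gamma\subset\T$, let $R_\Gamma$ be the ergodic discrete spectrum automorphism with group of eigenvalues $e(\Gamma)$. The subgroup of $\T$ generated by the terms of a finite or infinite sequence $t$ is denoted by $\langle t\rangle$.

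\begin{Thx}\label{t:D}
Let $\ce$ be a nonempty class of ergodic discrete spectrum automorphisms, closed under factors. Then $\ce$ has a universal model if and only if it is analytic and all the sets
\[
\Lambda_k(\ce)=\{t\in\T^k\colon R_{\langle t\rangle}\in\ce\},\qquad k\ge1,
\]
are $\sigma$-compact. In particular, for a subgroup $\Lambda\subset\T$, the class $\{R_\Gamma\colon\Gamma\subset\Lambda\}$ has a universal model if and only if $\Lambda$ is $\sigma$-compact.
\end{Thx}

Sufficiency in the last assertion is due to \cite{ADKL}. Section~9 of that paper asks whether it extends to other Borel subgroups. By Theorem~\ref{t:D}, it extends to none of them.

One may hope for an equally concrete test in general, since condition (ii) still quantifies over topological systems. Our last result limits what such a test can be, even for rotations.

\begin{Thx}\label{t:E}
There is an analytic class $\ce_*$ of aperiodic ergodic discrete spectrum automorphisms, defined without parameters, for which ZFC proves that the following are equivalent:
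\begin{enumerate}
\item[{\rm(i)}] $\ce_*$ has a universal model.
\item[{\rm(ii)}] $\ce_*$ has a Cantor minimal universal model.
\item[{\rm(iii)}] There is a non-constructible real.
\end{enumerate}
Hence, if ZFC is consistent, it neither proves nor refutes {\rm(i)}.
\end{Thx}

By Shoenfield's absoluteness theorem, it follows that no $\Sigma^1_2$ or $\Pi^1_2$ condition on the code of an analytic class is provably equivalent to the existence of a universal model.

\subsection{Idea of the construction and earlier work}

We parametrize the class by $\N^\N$ and encode each member by an array with infinitely many levels. Level $i$ records one more digit of the parameter and one more symbolic factor, and it runs a statistical test on that factor. The test divides time into blocks. On each block, the level also displays an orbit segment of a system $C$ with $\ce(C)\subset\ce$, chosen to lie over the \emph{preceding} symbolic factor.

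In the closure of these arrays, a digit may escape to infinity or a test may fail. In both cases the blocks become infinite, and the new data disappear together with all later levels. What remains is a full orbit of $C$, and this orbit determines all earlier levels. Thus every measure created by the compactification is again in $\ce$.

Imitating a given measure on long marker blocks in additional rows is a technique from the work of Downarowicz and his collaborators; see \cite{Do08} and \cite[Section~4]{DJLQ}. The compactification can be viewed as an iterated version of the shrinking wedge used in \cite{ADKL}. The tests use Loynes' solution of the queueing recursion \cite{Loy}. The reduction to dimension zero (Lemma~\ref{l:zero}) rests on the classical non-crossing argument for ground states, as in \cite{AL}. It is only a tool here, and we claim no novelty for it. The coanalytic set in Section~\ref{s:ind} is of a standard kind; see \cite{Ke75}.

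We prove nothing new about M\"obius orthogonality itself. Nor do we prescribe the simplex of invariant measures, or the number of measures representing a given automorphism. These belong to the finer problem of realizing assignments \cite{KO,Do08,DJLQ}.

\section{Preliminaries}

\subsection{Analytic classes and non-ergodic measures}

For topological systems $X$ and $Y$, the graph joinings form a Borel subset of $M(X\times Y)$ \cite[Section~4.3]{ADKL}. Hence isomorphism is an analytic relation in $M(X)\times M(Y)$. Every automorphism is represented on $\Omega$, so we obtain two facts.
\begin{enumerate}
\item[---] An analytic subset of $M^e(X)$ represents an analytic class. In particular, $\ce(X)$ is analytic.
\item[---] If $\ce$ is analytic, then the measures on $X$ that represent members of $\ce$ form an analytic set.
\end{enumerate}
Let $\ce_{\rm ec}$ be the class of automorphisms almost all of whose ergodic components are in $\ce$.

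\begin{Lemma}\label{l:ec}
If $\ce(X)=\ce$, then the invariant measures of $([0,1]\times X,{\rm Id}\times T)$ represent exactly the members of $\ce_{\rm ec}$.
\end{Lemma}

\begin{proof}
The ergodic measures on the product are the measures $\delta_t\otimes\nu$ with $\nu\in M^e(X)$. So only members of $\ce_{\rm ec}$ occur.

Conversely, represent $R\in\ce_{\rm ec}$ on $\Omega$, and identify its space of ergodic components with $([0,1],P)$ for a suitable probability $P$. The Jankov--von Neumann theorem gives a measurable choice of $\nu_t\in M^e(X)$ isomorphic to the component over $t$. By \cite[Section~2.2]{ADKL}, the measure $\int\delta_t\otimes\nu_t\,dP(t)$ represents $R$.
\end{proof}

\subsection{Words with a large period}

For a word $w$, let $\per(w)\le|w|$ be the least $p\ge1$ such that $w_j=w_{j+p}$ whenever both letters exist. Two occurrences of $w$ in a sequence start at distance at least $\per(w)$. We write $[w]=\{x\colon x_{[0,|w|)}=w\}$.

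\begin{Lemma}\label{l:word}
Let $\mu$ be a non-atomic invariant measure on a subshift, and let $\mu(E)>0$. Then there are arbitrarily long words $w$ with $\per(w)\ge|w|/2$ and $\mu(E\cap[w])>0$.
\end{Lemma}

\begin{proof}
By invariance, the set of $x$ for which $x_{[0,\infty)}$ has period $p$ has the same measure as the set of $p$-periodic points, namely zero. So for almost every $x$, the non-decreasing sequence $p_n=\per(x_{[0,n)})$ is unbounded.

Suppose that $p_n<p_{n+1}$. If $p_n+p_{n+1}\le n$, the Fine--Wilf theorem \cite{FW} shows that $\gcd(p_n,p_{n+1})$ is a period of $x_{[0,n)}$. Then $p_n$ divides $p_{n+1}$, and
\[
x_n=x_{n-p_{n+1}}=x_{n-p_n},
\]
contradicting $p_n<p_{n+1}$. Hence $2p_{n+1}>n+1$.

Thus almost every $x\in E$ begins with arbitrarily long words $w$ satisfying $\per(w)\ge|w|/2$. Since there are only countably many words, the lemma follows.
\end{proof}

\subsection{Zero-dimensional extensions}

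\begin{Lemma}\label{l:zero}
Every topological system $(Y,T)$ has a zero-dimensional extension $\widehat Y$ with $\ce(\widehat Y)=\ce(Y)$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} Fix $f\in C(Y,\R)$. For $y\in Y$, $b\in\{0,1\}^\Z$ and a finite set $F\subset\Z$, put
\[
H_F(y,b)=\sum_{n\in F}f(T^ny)\,b_n+\sum_{\substack{m<n\\ \{m,n\}\cap F\neq\emptyset}}2^{m-n}|b_m-b_n| .
\]
Call $b$ a \emph{ground state over} $y$ if $H_F(y,b)\le H_F(y,b')$ for every $F$ and every $b'$ that agrees with $b$ outside $F$. The set $Y_f$ of such pairs $(y,b)$ is closed and $(T\times S)$-invariant.

The set $Y_f$ projects onto $Y$. Indeed, minimize $H_{[-N,N]}(y,\cdot)$ among the sequences vanishing outside $[-N,N]$, and take a limit point as $N\to\infty$. Taking $F=\{0\}$ shows that, on $Y_f$,
\begin{equation}\label{e:sep}
f(y)>2\ \Rightarrow\ b_0=0,\qquad f(y)<-2\ \Rightarrow\ b_0=1 .
\end{equation}

\emph{Step 2.} Let $\nu\in M^e(Y_f)$, with conditional measures $\nu_y$ over $Y$. We claim that almost all $\nu_y$ are point masses. Let $\rho$ be the relatively independent square of $\nu$ over $Y$, viewed as an invariant measure on triples $(y,b,b')$. For $d\in\{b,b',b\wedge b',b\vee b'\}$, put
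\[
E(d)=\int\Big(f(y)d_0+\sum_{n\ge1}2^{-n}|d_0-d_n|\Big)\,d\rho .
\]
Replacing $b$ by $d$ on $[1,N]$ changes the integral of $H_{[1,N]}$ by $N(E(d)-E(b))+O(1)$. Hence $E(b\wedge b')\ge E(b)$. In the same way, $E(b\vee b')\ge E(b')$. On the other hand,
\[
E(b)+E(b')-E(b\wedge b')-E(b\vee b')
=2\sum_{n\ge1}2^{-n}\rho\{(b_0-b'_0)(b_n-b'_n)=-1\}.
\]
So all the probabilities on the right vanish. By invariance, almost surely $b\le b'$ or $b'\le b$ coordinatewise.

The function $(y,b)\mapsto\nu_y\{b'\colon b'\le b\}$ is invariant, so it is $\nu$-almost everywhere equal to a constant $\theta$. Among $k+1$ independent samples from $\nu_y$, one dominates all the others. Therefore $(k+1)\theta^k\ge1$ for every $k$, and $\theta=1$. Thus $b'\le b$ almost surely. By symmetry, $b'=b$, which proves the claim.

\emph{Step 3.} Take a dense sequence $(f_j)$ in $C(Y,\R)$, and let
\[
\widehat Y=\{(y,b^1,b^2,\ldots)\colon (y,b^j)\in Y_{f_j}\text{ for all }j\}.
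\]
By \eqref{e:sep}, the sequence $(b^j)$ determines $y$. Hence $\widehat Y$ is zero-dimensional. By Step~2, each ergodic measure on $\widehat Y$ is isomorphic to its projection to $Y$. Conversely, each ergodic measure on $Y$ has an ergodic lift.
\end{proof}

\section{Construction of universal models. Proof of Theorem~\ref{t:A}}

Throughout this section, $\ce$ is a nonempty analytic class, and $\cs$ is a countable family of $\ce$-admissible subshifts that exhausts every aperiodic member of $\ce$. Until Section~\ref{s:end}, we assume that aperiodic members exist. Alphabets are identified with finite subsets of $\N$.

\subsection{Towers}

Let $O_p$ be the orbit of the periodic sequence with period word $1\,2\cdots p$. The one-point subshift $O_1$ is admissible, by the Jewett--Krieger theorem. A subsystem of an admissible subshift is admissible, as one sees by taking its preimage. We may therefore enlarge $\cs$, keeping it countable, so that:
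\begin{enumerate}
\item[---] $\cs$ contains every admissible $O_p$;
\item[---] if $X,X'\in\cs$ and $\pi$ is a map from the alphabet of $X'$ to that of $X$, applied letter by letter, then $X'\cap\pi^{-1}X$ is empty or belongs to $\cs$.
\end{enumerate}
For each $X\in\cs$, fix a system $(C_X,T_X)$ with $\ce(C_X)\subset\ce$, and a factor map $\phi_X\colon C_X\to X$. By Lemma~\ref{l:zero}, we may assume that $C_X$ is a closed subset of $\K$. For each word $u$ occurring in $X$, fix a point
\[
c(X,u)\in\phi_X^{-1}[u].
\]

A \emph{tower} is a sequence $\tau=(X_k,\pi_k)_{k\ge1}$, where $X_k\in\cs$, $X_0=O_1$, and $\pi_k\colon X_k\to X_{k-1}$ is a letter-by-letter map. It is \emph{cyclic} if $X_k=O_{p_k}$ with $p_1<p_2<\cdots$. The towers form a closed subset of a countable power of a countable discrete space.

The inverse limit $X_\tau$ of a tower is a subsystem of the compact system
\[
\Xi=\big((\N\cup\{\infty\})^\Z\big)^\N .
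\]
We write points of $\Xi$ as $\mathbf x=(x^1,x^2,\ldots)$. For $\mu\in M(\Xi)$, we denote the law of $x^k$ by $\mu_k$.

Let $Z$ be the set of pairs $(\tau,\mu)$ such that $\mu\in M^e(\Xi)$, $\mu(X_\tau)=1$, $(\Xi,\mu,S)\in\ce$, and either $\mu_1$ is non-atomic or $\tau$ is cyclic. The condition involving $\ce$ is analytic and the others are Borel. Hence $Z$ is analytic.

\begin{Lemma}\label{l:tower}
Every aperiodic member of $\ce$ is isomorphic to $(X_\tau,\mu,S)$ for some $(\tau,\mu)\in Z$.
\end{Lemma}

\begin{proof}
Take functions $\xi_k$ as in the definition of exhaustion, with processes in $X_k'\in\cs$.

Suppose that one of these processes has a non-atomic law. After deleting finitely many functions, we may assume that it is the first. Write $\xi_{k-1}=\pi_k\circ\xi_k$, with $\xi_0=1$. Then $X_k=X'_k\cap\pi_k^{-1}X_{k-1}$ defines the required tower.

Otherwise, each process is supported on a periodic orbit, of size $p_k$ say. The automorphism is then the odometer $\varprojlim\Z/p_k\Z$, and the $p_k$ are unbounded. Each $O_{p_k}$ is conjugate to a subsystem of $X'_k$, so it belongs to $\cs$. A subsequence gives a cyclic tower.
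\end{proof}

Fix a continuous surjection $\psi\colon\N^\N\to Z$.

\subsection{Instructions}

Fix $\omega\in\N^\N$, and write $\psi(\omega)=(\tau,\mu)$ with $\tau=(X_k,\pi_k)_{k\ge1}$. We shall choose integers $0=k_0<k_1<\cdots$ and \emph{instructions}
\[
I_i(\omega)=(\omega_i,\ \tau|k_i,\ G_i,\ w_i),\qquad i\ge1 .
\]
Here $\tau|k$ is the initial segment of length $k$, the set $G_i\subset X_{k_i}$ is clopen, and $w_i$ is a word. The $i$-th instruction defines two functions on $X_{k_i}$:
\[
g_i=i-(i+1)1_{G_i},\qquad
q_i(x)=\sup_{m\ge0}\sum_{j=1}^m g_i(S^{-j}x)\in\{0,1,\ldots,\infty\}.
\]
They satisfy
\begin{equation}\label{e:queue}
q_i(Sx)=\max\{0,\ q_i(x)+g_i(x)\}.
\end{equation}

\begin{Lemma}\label{l:instr}
The instructions can be chosen, for all $\omega$ and $i$, so that the following hold.
\begin{enumerate}
\item[{\rm(a)}] $q_i$ is finite $\mu_{k_i}$-almost everywhere, and $\mu_{k_i}(\{q_i=0\}\cap[w_i])>0$.
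\item[{\rm(b)}] If $\nu\in M^e(X_{k_i})$ and $q_i$ is finite $\nu$-almost everywhere, then
\[
\sum_{|u|=i}\big|\nu[u]-\mu_{k_i}[u]\big|\le 3/i .
\]
\item[{\rm(c)}] For each $\ell$, only finitely many distinct quadruples occur as an instruction $I_i(\omega)$ with $\per(w_i)\le\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix, independently of $\omega$ and $i$, an injective numbering of the countably many triples that can form the first three entries of an instruction.

Suppose first that $\mu_1$ is non-atomic, and put $k_i=i$. Let $G_i$ be the set of $x\in X_i$ such that
\[
\sum_{|u|=i}\Big|\frac1N\sum_{n=0}^{N-1}1_{[u]}(S^nx)-\mu_i[u]\Big|\le\frac1i .
\]
By the ergodic theorem, we can choose $N$ so that $\mu_i(G_i)>i/(i+1)$. Then $\int g_i\,d\mu_i<0$, so $q_i$ is finite almost everywhere.

Moreover, $\mu_i(q_i=0)>0$. Otherwise, \eqref{e:queue} would give $q_i\circ S=q_i+g_i$ almost everywhere, and hence $q_i\circ S^n\to-\infty$. By Lemma~\ref{l:word}, we can choose $w_i$ satisfying (a), with $\per(w_i)\ge|w_i|/2$, and with $|w_i|$ larger than the number of the triple $(\omega_i,\tau|i,G_i)$.

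For $\nu$ as in (b), the ergodic theorem gives $\int g_i\,d\nu\le0$, that is, $\nu(G_i^c)\le1/(i+1)$. Integrating the empirical frequencies against $\nu$ bounds the sum in (b) by $1/i+2/(i+1)$.

Suppose now that $\tau$ is cyclic. Choose $k_i>k_{i-1}$ with $p_{k_i}\ge\omega_i$. Put $G_i=X_{k_i}$ and $w_i=1\,2\cdots p_{k_i}$. Then $q_i=0$, so (a) holds. Since $X_{k_i}$ is uniquely ergodic, (b) holds too.

Finally, let $\per(w_i)\le\ell$. In the first case, both $|w_i|$ and the number of the triple are at most $2\ell$. In the second case, $\omega_i\le\ell$ and $p_1<\cdots<p_{k_i}\le\ell$. Each case leaves finitely many possibilities, which proves (c).
\end{proof}

\subsection{The space of arrays}

We read a sequence $z\in\K$ as follows. Its bits in odd positions form a point $c^1(z)\in\K$. If all bits in even positions vanish, we put $a^1(z)=\infty$ and stop. Otherwise, the bits in even positions form a sequence $0^a1z'$, with $a\ge0$ and $z'\in\K$. We then put $a^1(z)=a$ and read $z'$ in the same way, obtaining $c^2(z),a^2(z)$, and so on.

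This identifies $\K$ with the set of lists
\[
(c^1,a^1,c^2,a^2,\ldots),\qquad c^i\in\K,\quad a^i\in\{0,1,\ldots,\infty\},
\]
that end at the first infinite $a^i$, if there is one. The set on which $a^1,\ldots,a^{i-1}$ are finite is open, and the functions $c^i$ and $a^i$ are continuous on it.

Fix $\omega$, with $\psi(\omega)=(\tau,\mu)$, and let $\mathbf x\in X_\tau$. An \emph{$i$-cut} of $\mathbf x$ is an integer $n$ such that
\[
q_i(S^nx^{k_i})=0\quad\text{and}\quad S^nx^{k_i}\in[w_i].
\]
Let $X^*_\omega$ be the set of $\mathbf x\in X_\tau$ such that, for every $i$, all the values $q_i(S^nx^{k_i})$ are finite and the $i$-cuts are unbounded in both directions. This set is Borel and invariant. It has full $\mu$-measure, by Lemma~\ref{l:instr}(a) and ergodicity.

Let $\mathbf x\in X^*_\omega$, $i\ge1$ and $n\in\Z$, and let $r\le n<r'$ be the consecutive $i$-cuts around $n$. With $X=X_{k_{i-1}}$ and $x^0=1^\Z$, define
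\begin{align}
a^i_n&=\big\ulcorner I_i(\omega),\ x^{k_i}_n,\ q_i(S^nx^{k_i}),\ n-r,\ r'-n\big\urcorner,\label{e:label}\\
c^i_n&=T_X^{\,n-r}\,c\big(X,\ x^{k_{i-1}}_{[r,r')}\big).\label{e:point}
\end{align}
Here $\ulcorner\cdot\urcorner$ is a fixed injective numbering of all such quintuples. We call $a^i_n$ a \emph{label}. Formula \eqref{e:point} gives
\begin{equation}\label{e:over}
\phi_X(c^i_n)_0=x^{k_{i-1}}_n,\qquad c^i_n=T_Xc^i_{n-1}\ \text{ unless $n$ is an $i$-cut}.
\end{equation}
Note that levels $1,\ldots,i$ depend only on $x^{k_i}$ and on the first $i$ instructions.

Let $\Theta_\omega(\mathbf x)\in\Omega$ be the point whose $n$-th coordinate is the list $(c^1_n,a^1_n,c^2_n,a^2_n,\ldots)$. Put
\[
Y=\overline{\bigcup_{\omega\in\N^\N}\Theta_\omega(X^*_\omega)}\subset\Omega .
\]
Each $\Theta_\omega$ is Borel, injective and equivariant. By Lemma~\ref{l:tower},
\begin{equation}\label{e:all}
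\text{every aperiodic member of $\ce$ belongs to $\ce(Y)$.}
\end{equation}

\subsection{Points of the closure}

We call $y\in Y$ \emph{legible to depth $i$} if $a^1(y_n),\ldots,a^i(y_n)$ are finite for all $n\in\Z$. Every point is legible to depth $0$. In the next two proofs, $y^{(j)}\to y$ is a sequence of points of the form $\Theta_\omega(\mathbf x)$, where $\omega$ may depend on $j$.

\begin{Lemma}\label{l:legible}
Let $y$ be legible to depth $i\ge1$.
\begin{enumerate}
\item[{\rm(a)}] There is $\omega$ such that the instructions recorded in the first $i$ labels of every $y_n$ are $I_1(\omega),\ldots,I_i(\omega)$.
\item[{\rm(b)}] The letters recorded at level $i$ form a point $x\in X_{k_i}$, and $q_i(S^nx)<\infty$ for all $n$.
\item[{\rm(c)}] The first $i$ levels of $y$ are obtained from $x$ and these instructions by \eqref{e:label} and \eqref{e:point}.
\end{enumerate}
\end{Lemma}

\begin{proof}
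On each finite window, the first $i$ levels of labels of $y^{(j)}$ agree with those of $y$ for all large $j$. This proves (a). It also shows, for each $h\le i$, that:
\begin{enumerate}
\item[---] the letters at level $h$ form a point $x^{k_h}\in X_{k_h}$, and these points are related by the maps of the tower;
\item[---] the numbers $\tilde q_n$ recorded in the third entries satisfy
\[
\tilde q_{n+1}=\max\{0,\tilde q_n+g_h(S^nx^{k_h})\};
\]
\item[---] the last two entries describe a partition of $\Z$ into finite intervals, whose left ends are exactly the $n$ with $\tilde q_n=0$ and $S^nx^{k_h}\in[w_h]$;
\item[---] on each of these intervals, $c^h(y_n)$ is given by \eqref{e:point}.
\end{enumerate}
It remains to prove that $\tilde q_n=q_h(S^nx^{k_h})$. If $r\le n$ is a left end, then $\tilde q_r=0$, and the recursion gives
\[
\tilde q_n=\max_{r\le m\le n}\ \sum_{m\le l<n}g_h(S^lx^{k_h}).
\]
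Letting $r\to-\infty$ through left ends completes the proof.
\end{proof}

\begin{Lemma}\label{l:next}
Let $y$ be legible to depth $i-1$, where $i\ge1$. Put $X=X_{k_{i-1}}$, and let $x\in X$ be the point given by Lemma~\ref{l:legible}, or $x=1^\Z$ if $i=1$.
\begin{enumerate}
\item[{\rm(a)}] The set $J=\{n\colon a^i(y_n)<\infty\}$ is an interval of $\Z$, possibly empty or unbounded.
\item[{\rm(b)}] The points $c_n=c^i(y_n)$ lie in $C_X$, and $\phi_X(c_n)_0=x_n$.
\item[{\rm(c)}] If $J=\emptyset$, then $c_n=T_Xc_{n-1}$ for all $n$, with at most one exception.
\end{enumerate}
\end{Lemma}

\begin{proof}
For large $j$, the first $i-1$ instructions of $y^{(j)}$ are those of $y$. So (b) follows from \eqref{e:over} by continuity.

For (a), let $n_1<n<n_2$ with $n_1,n_2\in J$. For large $j$, the $i$-th labels of $y^{(j)}$ at $n_1$ and $n_2$ are those of $y$. This fixes the $i$-th instruction of $y^{(j)}$, an $i$-cut at or before $n_1$, and an $i$-cut after $n_2$. By \eqref{e:queue}, it also bounds the value of $q_i$ at time $n$. Hence $a^i(y^{(j)}_n)$ takes only finitely many values, and $n\in J$.

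For (c), suppose that there are two exceptions $n<n'$. By \eqref{e:over}, both are $i$-cuts of $y^{(j)}$ for all large $j$. The word $w_i$ of $y^{(j)}$ therefore satisfies $\per(w_i)\le n'-n$. By Lemma~\ref{l:instr}(c), there are only finitely many possibilities for the $i$-th instruction. At time $n$, the last three entries of the label are $0$, $0$, and an integer between $1$ and $n'-n$. So $a^i(y^{(j)}_n)$ takes only finitely many values. Thus $n\in J$, a contradiction.
\end{proof}

\subsection{Ergodic measures on the closure}

\begin{Prop}\label{p:only}
$\ce(Y)\subset\ce$.
\end{Prop}

\begin{proof}
Let $\lambda\in M^e(Y)$. Legibility to a given depth is an invariant Borel property, so it has probability $0$ or $1$. When it has probability $1$, the instructions up to that depth are almost surely constant.

\emph{Case 1: for some $i\ge1$, almost every point is legible to depth $i-1$ but not to depth $i$.} We use the notation of Lemma~\ref{l:next}. By Poincar\'e recurrence, a finite subset of $\Z$ that depends measurably and equivariantly on $y$ is almost surely empty. Apply this to the set of endpoints of the interval $J\ne\Z$. It follows that $J=\emptyset$ almost surely. Apply it next to the exceptional set in Lemma~\ref{l:next}(c). It follows that, almost surely,
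\[
c_n=T_X^nc_0\ \text{ for all }n,\qquad x=\phi_X(c_0).
\]
By Lemma~\ref{l:legible}, $x$ determines the first $i-1$ levels of $y$. Level $i$ consists of the pairs $(T_X^nc_0,\infty)$, and there are no further levels. Thus $y\mapsto c_0$ is equivariant and injective on a set of full measure. Hence $(Y,\lambda,S)\in\ce(C_X)\subset\ce$.

\emph{Case 2: almost every point is legible to all depths.} Let $I_i=(\omega_i,\sigma_i,G_i,w_i)$ be the constant instructions, let $k_i$ be the length of $\sigma_i$, and put $\omega=(\omega_i)_{i\ge1}$. By Lemma~\ref{l:legible}(a), for each $i$ there is $\omega^{(i)}\in\N^\N$ whose first $i$ instructions are $I_1,\ldots,I_i$. In particular, $\omega^{(i)}\to\omega$. Therefore
\[
(\tau^{(i)},\mu^{(i)}):=\psi(\omega^{(i)})\longrightarrow\psi(\omega)=:(\tau,\mu).
\]
The tower $\tau^{(j)}$ begins with $\sigma_i$ whenever $j\ge i$, so $\tau$ begins with $\sigma_i$ too.

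By Lemma~\ref{l:legible}, the letters recorded in $y$ form a point $\mathbf x\in X_\tau$, and this point determines $y$. Hence $\lambda$ is isomorphic to the law $\nu\in M^e(X_\tau)$ of $\mathbf x$. Moreover, $q_i$ is finite $\nu_{k_i}$-almost everywhere.

Apply Lemma~\ref{l:instr}(b) to $\omega^{(i)}$. Since $k_i\ge i$, we obtain, for each $k$ and each word $u$,
\[
\big|\nu_k[u]-\mu^{(i)}_k[u]\big|\le3/i\qquad\text{whenever }i\ge\max(k,|u|).
\]
Letting $i\to\infty$ gives $\nu_k=\mu_k$ for all $k$. Both measures live on $X_\tau$, so $\nu=\mu$. Since $(\tau,\mu)\in Z$, we conclude that $(Y,\lambda,S)\in\ce$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}\label{s:end}

\begin{proof}
(i)$\Rightarrow$(ii). The class $\ce$ is analytic, and by Lemma~\ref{l:zero} it has a zero-dimensional universal model. Take a refining sequence of clopen partitions of this model, with diameters tending to zero. The corresponding symbolic factors are admissible, and they exhaust every member of $\ce$.

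(ii)$\Rightarrow$(i). By \eqref{e:all} and Proposition~\ref{p:only}, it remains to add the periodic members. Let $P$ be the set of $p$ such that the cyclic permutation of $p$ points belongs to $\ce$. Take a zero-dimensional system $(C,T)$ with $\ce(C)\subset\ce$, and a point $c\in C$. For $p\in P$, let $z^p\in(C\times\{0,1\})^\Z$ be the periodic sequence with period word
\[
(c,1)\,(Tc,0)\cdots(T^{p-1}c,0).
\]
Its least period is $p$. Let $Y'$ be the closure of the union of the orbits of these sequences.

A point of $Y'$ outside these orbits is a limit of points whose periods tend to infinity. It therefore contains the symbol $1$ at most once. If it does not contain that symbol, it has the form $((T^nc',0))_{n\in\Z}$ with $c'\in C$. By recurrence, every ergodic measure on $Y'$ either lives on the orbit of some $z^p$, or is isomorphic to an ergodic measure on $C$.

Thus $Y\sqcup Y'$ is a zero-dimensional universal model of $\ce$. Here $Y$ is omitted if $\ce$ has no aperiodic member, and $Y'$ is omitted if $P=\emptyset$.

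Finally, suppose that all members of $\ce$ are aperiodic. Then the model has no periodic points. Downarowicz \cite{Do06} proved that, for every zero-dimensional system without periodic points, there is a minimal zero-dimensional system with an affinely homeomorphic simplex of invariant measures, such that corresponding measures yield isomorphic automorphisms. This gives the last assertion.
\end{proof}

\section{Extensions and inverse limits. Proofs of Corollaries~\ref{c:B} and~\ref{c:C}}

\begin{proof}[Proof of Corollary~\ref{c:B}]
Suppose that $\ce$ contains all ergodic extensions of $W$, and let $C$ be a uniquely ergodic model of $W$. If $\Sigma$ is a full shift, then every ergodic measure on $\Sigma\times C$ yields an extension of $W$. So all full shifts are admissible. They exhaust every automorphism, and Theorem~\ref{t:A} applies.
\end{proof}

The class of all ergodic extensions of $W$ is $\ce(\Omega\times C)$, so it is analytic. It can therefore be added to any analytic class, as was done in the introduction.

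For the next proof we use Weiss's relative version of the Jewett--Krieger theorem \cite{We85}; see also \cite{BCL}. It states that an ergodic measure-theoretic extension of a uniquely ergodic system $X$ is isomorphic, as an extension of $X$, to a uniquely ergodic system with a continuous equivariant map to $X$. The new system can be made zero-dimensional, by coding it with partitions whose boundaries are null. It can be made minimal, by passing to the support of its measure.

\begin{proof}[Proof of Corollary~\ref{c:C}]
Consider the finite sequences $\gamma=(R_1\leftarrow\cdots\leftarrow R_k)$ of maps from $\mathcal D$ that begin an infinite sequence whose inverse limit is in $\ce$. There are countably many of them.

By induction on $k$, attach to each $\gamma$ a minimal, uniquely ergodic, zero-dimensional model $C_\gamma$ of $R_k$. Do this so that $R_k\to R_{k-1}$ is represented by a continuous map to the model attached to $(R_1\leftarrow\cdots\leftarrow R_{k-1})$. By minimality, these maps are onto.

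Each $R_k$ is a factor of a member of $\ce$. One more application of Weiss's theorem shows that $C_\gamma$ is a topological factor of a uniquely ergodic model of that member. Hence the countably many subshifts defined by clopen partitions of the systems $C_\gamma$ are admissible.

Each member of $\ce$ has a zero-dimensional model that is an inverse limit of systems $C_\gamma$. Every clopen partition of this model comes from one of the terms. So the subshifts just described exhaust every member of $\ce$, and Theorem~\ref{t:A} applies.
\end{proof}

\begin{Remark}
For the examples following Corollary~\ref{c:C}, one can choose $\mathcal D$ as follows.
\begin{enumerate}
\item[---] For a countable class, take identity maps.
\item[---] For odometers, take the reductions between finite cyclic groups.
\item[---] For Bernoulli shifts, take the coordinate projections between finite products of Bernoulli shifts of rational entropy, and use Ornstein's isomorphism theorem.
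\item[---] For factors of $T^{\times\infty}$, take the natural maps between the quotients of finite powers of $T$ by finite groups, as described in \cite[Section~7]{ADKL}.
\end{enumerate}
\end{Remark}

\section{Discrete spectrum. Proof of Theorem~\ref{t:D}}

\subsection{Balanced sequences}

Let $B\subset\{0,1\}^\Z$ be the subshift of \emph{balanced} sequences: those in which the numbers of ones in any two subwords of equal length differ by at most one. We use the following results of Morse and Hedlund \cite{MH}.

Each $x\in B$ has a \emph{slope} $\alpha\in[0,1]$, and each subword of length $n$ contains between $n\alpha-1$ and $n\alpha+1$ ones. In particular, the slope depends continuously on $x$. For each $\alpha\in[0,1]$, the sequences of slope $\alpha$ form a nonempty uniquely ergodic subshift, whose measure represents $R_{\langle\alpha\rangle}$.

Let $I=\{1,\ldots,k\}$ or $I=\N$. For $D\subset[0,1]^I$, let $B_D\subset B^I$ be the set of points whose vector of slopes belongs to $D$.

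\begin{Lemma}\label{l:bal}
\begin{enumerate}
\item[{\rm(a)}] If $D$ is compact and nonempty, then $B_D$ is a topological system, and $\ce(B_D)=\{R_{\langle t\rangle}\colon t\in D\}$.
\item[{\rm(b)}] If $D$ is analytic, then the class $\{R_{\langle t\rangle}\colon t\in D\}$ is analytic.
\item[{\rm(c)}] Let $t\in[0,1]^\N$. Suppose that, for each $k$, the family $\cs$ contains a subshift $B_D$ with $(t_1,\ldots,t_k)\in D$. Then $\cs$ exhausts $R_{\langle t\rangle}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For an ergodic measure on $B^I$, the vector of slopes is almost surely equal to a constant $t$. This constant depends continuously on the measure, and every value occurs. The measure is an ergodic joining of the automorphisms $R_{\langle t_i\rangle}$, so it represents $R_{\langle t\rangle}$. This proves (a) and (b). For (c), use the functions $\xi_k=(x^1_0,\ldots,x^k_0)$ on $B^\N$.
\end{proof}

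\subsection{Proof of Theorem~\ref{t:D}}

\begin{proof}
\emph{Sufficiency.} Write the preimage of each $\Lambda_k(\ce)$ in $[0,1]^k$ as a countable union of nonempty compact sets $D$. By Lemma~\ref{l:bal}(a), the subshifts $B_D$ are admissible. Since $\ce$ is closed under factors, Lemma~\ref{l:bal}(c) shows that they exhaust every member of $\ce$. Now apply Theorem~\ref{t:A}.

\emph{Necessity.} Let $(Y,T)$ be a universal model. Then $\ce$ is analytic. Fix $k$ and put $\eta=1/(3\sqrt k)$. Let $f=(f_1,\ldots,f_k)$ range over the $k$-tuples from a countable dense subset of $C(Y,\mathbb C)$. Let $K_f$ be the set of $t\in\T^k$ for which some $\nu\in M(Y)$ satisfies
\[
\big\||f_i|-1\big\|_{L^2(\nu)}\le\eta,\qquad
\|f_i\circ T^n-e(nt_i)f_i\|_{L^2(\nu)}\le\eta
\]
for all $i\le k$ and $n\in\Z$. These conditions are closed in $(t,\nu)$, so $K_f$ is compact. Approximating unimodular eigenfunctions to within $\eta/2$ shows that $\Lambda_k(\ce)\subset\bigcup_fK_f$.

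Conversely, let $t\in K_f$, with $\nu$ as above. By the mean ergodic theorem, the limits
\[
h_i=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}e(-nt_i)\,f_i\circ T^n
\]
exist in $L^2(\nu)$. They satisfy $h_i\circ T=e(t_i)h_i$ and $\big\||h_i|-1\big\|_{L^2(\nu)}\le2\eta$. Hence
\[
\nu(h_1\cdots h_k=0)\le4k\eta^2<1 .
\]
So some ergodic component of $\nu$ has all the numbers $e(t_i)$ as eigenvalues. This component belongs to $\ce$ and has $R_{\langle t\rangle}$ as a factor. Therefore $t\in\Lambda_k(\ce)$, and $\Lambda_k(\ce)=\bigcup_fK_f$.

Finally, for $\ce=\{R_\Gamma\colon\Gamma\subset\Lambda\}$ we have $\Lambda_k(\ce)=\Lambda^k$. If $\Lambda$ is $\sigma$-compact, then this class is analytic by Lemma~\ref{l:bal}(b).
\end{proof}

\section{Independence. Proof of Theorem~\ref{t:E}}\label{s:ind}

\subsection{Universal models and uniformization}

For $t\in\K$, let $m_n(t)$ be the integer with binary expansion $1t_1\cdots t_n$, and put
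\[
\alpha_t=\sum_{n\ge1}2^{-m_n(t)!}.
\]
The map $t\mapsto\alpha_t$ is continuous. If $t\ne t'$, then each non-trivial integer combination of $\alpha_t$ and $\alpha_{t'}$ has the form $\sum_jd_j2^{-j!}$, where the $d_j$ are bounded integers, infinitely many of them nonzero. By Liouville's argument, such a sum is irrational. Hence every $\alpha_t$ is irrational, and
\begin{equation}\label{e:indep}
\alpha_t\in\Z\alpha_{t'}+\mathbb Q\ \Rightarrow\ t=t' .
\end{equation}

In this section, $p_1,p_2,\ldots$ are the primes. For $t,s\in\K$, put
\[
\beta(t,s)=(\alpha_t,\ s_1/p_1,\ s_2/p_2,\ \ldots)\in[0,1]^\N .
\]
Then $1/p_k\in\langle\beta(t,s)\rangle$ if and only if $s_k=1$. For $A\subset\K\times\K$, let
\[
\ce_A=\{R_{\langle\beta(t,s)\rangle}\colon(t,s)\in A\}.
\]
All members of this class are aperiodic.

\begin{Prop}\label{p:unif}
Let $A\subset\K\times\K$ be an analytic set that projects onto the first coordinate. Then $\ce_A$ is analytic, and the following hold.
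\begin{enumerate}
\item[{\rm(a)}] Suppose that there is $s^*\in\K$ such that $\K\times\{s\}\subset A$ for every $s$ differing from $s^*$ in finitely many places. Then $\ce_A$ has a universal model.
\item[{\rm(b)}] If $\ce_A$ has a universal model, then there is a Borel map $F\colon\K\to\K$ with $(t,F(t))\in A$ for all $t$.
\end{enumerate}
\end{Prop}

\begin{proof}
Analyticity follows from Lemma~\ref{l:bal}(b).

(a) For each finite modification $s$ of $s^*$, the set $D_s=\beta(\K\times\{s\})$ is compact, and $\ce(B_{D_s})\subset\ce_A$. So the projections of the systems $B_{D_s}$ to their first $k$ coordinates, $k\ge1$, form a countable family of admissible subshifts. Every finite binary word begins some finite modification of $s^*$. By Lemma~\ref{l:bal}(c), this family exhausts every member of $\ce_A$. Now apply Theorem~\ref{t:A}.

(b) Let $(Y,T)$ be a universal model, and let $(f_j)$ be dense in the unit ball of $C(Y,\R)$. For $\theta\in\T$ and $\nu\in M(Y)$, put
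\[
\Phi(\theta,\nu)=\sum_{j\ge1}2^{-j}\inf_{N\ge1}
\Big\|\frac1N\sum_{n=0}^{N-1}e(-n\theta)\,f_j\circ T^n\Big\|^2_{L^2(\nu)} .
\]
Each infimum is also the limit as $N\to\infty$. It equals the squared norm of the projection of $f_j$ to the eigenspace of $e(\theta)$. Thus $\Phi$ is jointly upper semicontinuous and affine in $\nu$. Moreover, $\Phi(\theta,\nu)>0$ exactly when $e(\theta)$ is an eigenvalue of $(Y,\nu,T)$.

Let $M^0_t$ be the set on which $\Phi(\alpha_t,\cdot)$ attains its maximum. This maximum is positive, since $A$ has a point over $t$. Inductively, let $M^j_t$ be the subset of $M^{j-1}_t$ on which $\int f_j\,d\nu$ is maximal. All these sets are nonempty compact faces of $M(Y)$.

Each set $\{(t,\nu)\colon\nu\in M^j_t\}$ is Borel. Indeed, the projection of a Borel set with compact sections is Borel \cite[(28.8)]{Ke}. Applied to superlevel sets, this shows that the maximum at each step is a Borel function of $t$.

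The intersection $\bigcap_jM^j_t$ is a face consisting of a single measure $\nu_t$, which is therefore ergodic. The map $t\mapsto\nu_t$ has a Borel graph, so it is Borel.

The measure $\nu_t$ represents $R_{\langle\beta(t',s)\rangle}$ for some $(t',s)\in A$, and it has the eigenvalue $e(\alpha_t)$. By \eqref{e:indep}, $t'=t$. Finally, $s_k=1$ exactly when $\Phi(1/p_k,\nu_t)>0$. So $F(t)=s$ is the required Borel map.
\end{proof}

\subsection{Proof of Theorem~\ref{t:E}}

Let $L$ be the constructible universe, and let $\Delta^1_1(t)$ be the countable set of elements of $\K$ that are hyperarithmetic in $t$. We use three standard facts; see \cite{Mo} and \cite[Chapter~25]{Jech}.
\begin{enumerate}
\item[(S1)] The relation $s\in\Delta^1_1(t)$ is $\Pi^1_1$, and $\Delta^1_1(t)\subset L[t]$.
\item[(S2)] For each Borel map $F\colon\K\to\K$, there is $z\in\K$ such that $F(t)\in\Delta^1_1(t)$ whenever $z$ is recursive in $t$.
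\item[(S3)] There is a $\Pi^1_1$ set $Q\subset L\cap\K$, defined without parameters, such that every element of $L\cap\K$ is recursive in some element of $Q$.
\end{enumerate}
For (S2), take $z$ to be a code of $F$.

We recall why (S3) holds. The set $L\cap\K$ is $\Sigma^1_2$. By the Novikov--Kond\^o--Addison theorem, it is the injective projection of a $\Pi^1_1$ set $P\subset\K\times\N^\N$. By Shoenfield's theorem, the unique point of $P$ over a constructible $z$ is itself constructible. Let $Q$ be the image of $P$ under a standard recursive coding of $\K\times\N^\N$ in $\K$.

\begin{proof}[Proof of Theorem~\ref{t:E}]
Put
\[
A=\{(t,s)\in\K\times\K\colon t\notin Q\ \text{ or }\ s\notin\Delta^1_1(t)\},\qquad \ce_*=\ce_A .
\]
By (S1) and (S3), the set $A$ is $\Sigma^1_1$ without parameters. Each of its vertical sections has countable complement. So Proposition~\ref{p:unif} applies. Conditions (i) and (ii) are equivalent by Theorem~\ref{t:A}.

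Suppose that $s^*\in\K$ is not constructible. Then none of its finite modifications $s$ is constructible. For $t\in Q$ we have $\Delta^1_1(t)\subset L$, so $\K\times\{s\}\subset A$. By Proposition~\ref{p:unif}(a), $\ce_*$ has a universal model.

Suppose instead that every real is constructible. Let $F\colon\K\to\K$ be Borel, and take $z$ as in (S2). By (S3), there is $t\in Q$ in which $z$ is recursive. Then $F(t)\in\Delta^1_1(t)$, so $(t,F(t))\notin A$. By Proposition~\ref{p:unif}(b), $\ce_*$ has no universal model.

Finally, (iii) is false in $L$, and it is true after adding a Cohen real.
\end{proof}

\section{Concluding remarks and open problems}

\begin{Remark}
Neither half of condition (ii) in Theorem~\ref{t:A} can be omitted. The zero entropy class is analytic and has no universal model \cite{Se}. On the other hand, take the Bernoulli shifts whose entropies lie in a non-analytic subset of $(0,1)$, together with all ergodic automorphisms of infinite entropy. This class is not analytic, although all full shifts are admissible for it.

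Analyticity also fails for a natural class: the ergodic distal automorphisms form a complete coanalytic set \cite{BF}. So the distal class, one of those asked about in \cite[Section~9]{ADKL}, has no universal model.
\end{Remark}

The second problem studied in \cite{ADKL} is the existence of a common ergodic extension for a family of automorphisms. Corollary~\ref{c:C} suggests a possible link with the first.

\begin{Question}
Does every nonempty analytic class with a common ergodic extension have a universal model? Is this true at least for the class of all factors of one ergodic automorphism?
\end{Question}

\begin{Question}
Can the class in Theorem~\ref{t:E} be chosen Borel? Is there a similar independence phenomenon for Borel assignments on Choquet simplices?
\end{Question}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{ADKL} J.~Aaronson, A.\,I.~Danilenko, J.~Ku\l aga-Przymus, M.~Lema\'nczyk, {\em Unveiling universality, encloseness, and orthogonality in dynamics}, with an appendix by T.~Austin, arXiv:2604.21392. See also {\em Universal models for characteristic classes and orthogonality in dynamics. I, II}, arXiv:2612.26321, arXiv:2612.26344.

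\bibitem{AL} S.~Aubry, P.\,Y.~Le Daeron, {\em The discrete Frenkel--Kontorova model and its extensions. I}, Physica D 8 (1983), 381--422.

\bibitem{BCL} F.~B\'eguin, S.~Crovisier, F.~Le Roux, {\em Realisation of measured dynamics as uniquely ergodic minimal homeomorphisms on manifolds}, Math. Z. 270 (2012), 59--102.

\bibitem{BF} F.~Beleznay, M.~Foreman, {\em The complexity of the collection of measure-distal transformations}, Ergodic Theory Dynam. Systems 16 (1996), 929--962.

\bibitem{Do06} T.~Downarowicz, {\em Minimal models for noninvertible and not uniquely ergodic systems}, Israel J. Math. 156 (2006), 93--110.

\bibitem{Do08} T.~Downarowicz, {\em Faces of simplexes of invariant measures}, Israel J. Math. 165 (2008), 189--210.

\bibitem{DJLQ} T.~Downarowicz, L.~Jin, W.~Lusky, Y.~Qiao, {\em Zero-dimensional isomorphic dynamical models}, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1811.02206.

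\bibitem{DS} T.~Downarowicz, J.~Serafin, {\em Universal systems for entropy intervals}, J. Dynam. Differential Equations 29 (2017), 1411--1422.

\bibitem{FW} N.\,J.~Fine, H.\,S.~Wilf, {\em Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{Jech} T.~Jech, {\em Set Theory}, third edition, Springer, 2003.

\bibitem{Je} R.\,I.~Jewett, {\em The prevalence of uniquely ergodic systems}, J. Math. Mech. 19 (1969/70), 717--729.

\bibitem{Ke75} A.\,S.~Kechris, {\em The theory of countable analytical sets}, Trans. Amer. Math. Soc. 202 (1975), 259--297.

\bibitem{Ke} A.\,S.~Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KO} I.~Kornfeld, N.~Ormes, {\em Topological realizations of families of ergodic automorphisms, multitowers and orbit equivalence}, Israel J. Math. 155 (2006), 335--357.

\bibitem{Kr} W.~Krieger, {\em On unique ergodicity}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II, Univ. California Press, 1972, 327--346.

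\bibitem{Loy} R.\,M.~Loynes, {\em The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. 58 (1962), 497--520.

\bibitem{MH} M.~Morse, G.\,A.~Hedlund, {\em Symbolic dynamics II. Sturmian trajectories}, Amer. J. Math. 62 (1940), 1--42.

\bibitem{Mo} Y.\,N.~Moschovakis, {\em Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{Se} J.~Serafin, {\em Non-existence of a universal zero-entropy system}, Israel J. Math. 194 (2013), 349--358.

\bibitem{We85} B.~Weiss, {\em Strictly ergodic models for dynamical systems}, Bull. Amer. Math. Soc. 13 (1985), 143--146.

\bibitem{We89} B.~Weiss, {\em Countable generators in dynamics---universal minimal models}, Contemp. Math. 94 (1989), 321--326.

\end{thebibliography}
\end{document}
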